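\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hreg}{H_{\mathrm{reg}}}

\begin{document}

\title[Flatness of the trigonometric Casimir connection]
{A short proof of the flatness of the trigonometric Casimir connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Toledano Laredo proved that the
trigonometric Casimir connection, whose coefficients lie in the Yangian of
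$\g$, is flat and equivariant under the Weyl group. We give a short proof
which starts from the loop presentation of the Yangian and involves no case
analysis. Equivariance comes from one identity for $\mathfrak{sl}_2$.
Flatness comes from Liouville's theorem: the curvature has no poles, because
a sum of truncated Casimirs over a root string is
$\mathfrak{sl}_2$--invariant, and it vanishes at infinity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{ss:notation}

Fix a complex simple Lie algebra $\g$ with a non--degenerate invariant form
$(\cdot,\cdot)$ and a Cartan subalgebra $\h$. Write $\Phi\supset\Phi_+$ for
its roots and positive roots, $\alpha_1,\ldots,\alpha_n$ for the simple
roots, and $s_1,\ldots,s_n$ for the corresponding generators of the Weyl
group $W$. Choose $x_\alpha\in\g_\alpha$ with $(x_\alpha,x_{-\alpha})=1$,
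and put
\[
\kappa_\alpha=x_\alpha x_{-\alpha}+x_{-\alpha}x_\alpha,
\qquad
t_i=[x_{\alpha_i},x_{-\alpha_i}].
\]
Thus $(t_i,u)=\alpha_i(u)$ for $u\in\h$. Let $\{t^i\}$ be the basis of $\h$
dual to $\{t_i\}$.

Let $G$ be the simply--connected group of $\g$, and $H\subset G$ the torus
with Lie algebra $\h$. A weight $\lambda$ defines a character $e^\lambda$ of
$H$ and an invariant one--form $d\lambda$. We denote by $\Hreg$ the
complement in $H$ of the hypertori $\{e^\alpha=1\}$, $\alpha\in\Phi$.

\subsection{}\label{ss:main}

Let $Y=Y(\g)$ be the Yangian, with loop generators $T_{i,r},X^\pm_{i,r}$
(see \S\ref{ss:yangian}). The centraliser $Y^\h$ of $\h$ in $Y$ is acted
upon by $W$. Define a linear map $D:\h\to Y^\h$ by
\[
D(u)=\sum_j\,(u,t^j)\Bigl(T_{j,1}-\frac{\hbar}{2}\,t_j^2\Bigr),
\]
and let $\{u_k\},\{u^k\}$ be dual bases of $\h^*$ and $\h$. The purpose of
this paper is to give a short proof of the main theorem of \cite{TL2}.

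\begin{theorem}[{\cite[Thm.~3.8]{TL2}}]
The $Y^\h$--valued connection on $\Hreg$
\begin{equation}\label{eq:casimir}
\nabla=d-\hbar\sum_{\beta\in\Phi_+}\frac{d\beta}{e^\beta-1}\,\kappa_\beta
+2\sum_k du_k\,D(u^k)
\end{equation}
is flat and $W$--equivariant.
\end{theorem}

This is the \emph{trigonometric Casimir connection}, as defined in
\cite[\S3.7]{TL2}. The formula in the introduction of that paper has a
misplaced factor of $2$, see Remark \ref{ss:forms}.

\subsection{}

The proof in \cite{TL2} has two stages. The first is a flatness criterion in
terms of quadratic relations. It is obtained by expanding the curvature
separately for the root systems $\mathsf A_2$, $\mathsf B_2$ and
$\mathsf G_2$, and assembling the results through the inversion sets of
elements of $W$. A further check in rank two puts the relations in a usable
form. The second stage verifies them in $Y$, some in the loop presentation
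and some in the $J$--presentation. It therefore depends on Drinfeld's
isomorphism between the two \cite{Dr}, a proof of which appears in
\cite{GRW}.

It is pointed out in \cite[\S2.15]{TL2} that the first stage could instead
use Looijenga's criterion \cite{Lo} on a toric compactification of the torus.
Shen treats a related connection in this way \cite{Sh}. The connection
$\nabla$ also arises from the quantum cohomology of quiver varieties when $\g$
is simply--laced \cite{MO}, from a degeneration of the dynamical difference
equations \cite{Ba}, and from Bethe subalgebras of $Y$ (see
\cite[\S1.7.1]{IR}). Each of these descriptions rests on a substantial
theory.

\subsection{}

The proof below uses the loop relations, the representation theory of
$\mathfrak{sl}_2$, and the fact that the poles of a rational function on a
smooth variety form a divisor. It needs no rank two subsystems, no
compactification of $H$ and no second presentation of $Y$. The main point is
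that at a generic point of the hypertorus $\{e^\alpha=1\}$, and in a direction
tangent to it, the coefficient of $\kappa_\beta$ in \eqref{eq:casimir} depends
only on $\beta$ modulo $\IZ\alpha$. The $\kappa_\beta$ therefore occur only
through their sums over $\alpha$--strings, and these commute with
$\kappa_\alpha$. This removes the poles of the curvature, and a limit along a
single one--parameter subgroup then shows that it is zero.

Several ingredients have precedents. Proving flatness by showing that the
curvature has no poles is the principle behind the criteria of Kohno
\cite{Koh} and Looijenga \cite{Lo}. The lemma on strings refines Knutson's
observation that the sum of the $\kappa_\beta$ over a rank two subsystem is
a Casimir operator up to Cartan terms \cite{MTL,TL1}. The elements $D(t_i)$
are familiar from Levendorskii's presentation of $Y$ \cite{Le}. The action of
$s_i$ on them is known \cite{TL2,GNW,Kod}; we read it off from an eigenvalue.

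\subsection{}

Section \ref{se:torus} contains the Liouville argument, for connections with
values in any algebra. Section \ref{se:casimir} applies it to prove Theorem
\ref{ss:main}. Section \ref{se:complements} is not needed for the proof. It
covers the variants of $\nabla$ considered in \cite{TL2}, and shows that the
method also gives the sufficiency of the quadratic relations found there.

\section{Trigonometric connections}\label{se:torus}

\subsection{General form}\label{ss:general}

Given a $\IC$--algebra $\mathcal A$, elements $c_\beta\in\mathcal A$ for
$\beta\in\Phi_+$, and a linear map $\tau:\h\to\mathcal A$, consider the
connection $d-A$ on $\Hreg$ with
\begin{equation}\label{eq:A}
A(u)=\sum_{\beta\in\Phi_+}\frac{\beta(u)}{e^\beta-1}\,c_\beta+\tau(u).
\end{equation}
Here $A(u)$ is the contraction of the one--form $A$ with the invariant vector
field $u\in\h$, and we write $A_h(u)$ for its value at $h\in H$. Since
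$dA=0$, the connection is flat if and only if
\[
\Omega(u,v)=[A(u),A(v)]
\]
vanishes for all $u,v\in\h$. Each $\Omega(u,v)$ is a rational function on $H$
with values in a finite--dimensional subspace of $\mathcal A$.

For $\alpha\in\Phi$, let $H_\alpha^\circ$ be the set of $h\in H$ such that
$e^\alpha(h)=1$ and $e^\beta(h)\neq1$ for all roots $\beta\neq\pm\alpha$. If
$\alpha(v)=0$, the term $\beta=\pm\alpha$ is absent from $A(v)$, so $A(v)$ is
regular along $H_\alpha^\circ$.

\subsection{Integrability}\label{ss:criterion}

\begin{proposition}
The connection $d-A$ is flat provided that
\begin{enumerate}
\item $[\tau(u),\tau(v)]=0$ for all $u,v\in\h$,
\item $[c_\alpha,A_h(v)]=0$ for all $\alpha\in\Phi_+$, $v\in\Ker\alpha$ and
$h\in H_\alpha^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\Omega(u,v)$ is regular along $H_\alpha^\circ$. Since
$\Omega$ is bilinear and alternating, and $\Ker\alpha$ is a hyperplane, we may
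assume that $v\in\Ker\alpha$. Near a point of $H_\alpha^\circ$ we then have
\[
\Omega(u,v)=\alpha(u)\,\frac{[c_\alpha,A(v)]}{e^\alpha-1}
+\text{(a regular function)}.
\]
The denominator vanishes to first order on $H_\alpha^\circ$, and the numerator
vanishes there by (2). So there is no pole. A point lying neither in $\Hreg$
nor in any $H_\alpha^\circ$ lies on the hypertori of two non--proportional
roots. Such points form a subset of codimension at least two, so
$\Omega(u,v)$ is regular on the whole of $H$.

Let $\gamma:\IC^\times\to H$ be the cocharacter given by the sum of the
positive coroots, and fix $h\in\Hreg$. For $\beta\in\Phi_+$ we have
$e^\beta(h\gamma(z))=e^\beta(h)\,z^{2\operatorname{ht}\beta}$. Along the curve
$h\gamma(z)$, the function $1/(e^\beta-1)$ therefore tends to $-1$ as
$z\to0$, and to $0$ as $z\to\infty$. The restriction of $\Omega(u,v)$ to this
curve is thus a Laurent polynomial in $z$ with a finite limit at $0$, and
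with limit $[\tau(u),\tau(v)]=0$ at $\infty$. It is therefore zero. Taking
$z=1$ shows that $\Omega(u,v)$ vanishes at $h$.
\end{proof}

\section{The trigonometric Casimir connection}\label{se:casimir}

\subsection{The Yangian \cite{Dr}}\label{ss:yangian}

The $\IC[\hbar]$--algebra $Y$ is generated by $T_{i,r},X^\pm_{i,r}$, where
$1\leq i\leq n$ and $r\geq0$. With $b_{ij}=(\alpha_i,\alpha_j)$ and
$\{x,y\}=xy+yx$, its relations are
\begin{gather}
[T_{i,r},T_{j,s}]=0,\qquad
[X^+_{i,r},X^-_{j,s}]=\delta_{ij}T_{i,r+s},\label{eq:Y1}\\
[T_{i,0},X^\pm_{j,s}]=\pm b_{ij}X^\pm_{j,s},\label{eq:Y2}\\
[T_{i,r+1},X^\pm_{j,s}]-[T_{i,r},X^\pm_{j,s+1}]
=\pm\tfrac{\hbar}{2}\,b_{ij}\{T_{i,r},X^\pm_{j,s}\},\label{eq:Y3}\\
[X^\pm_{i,r+1},X^\pm_{j,s}]-[X^\pm_{i,r},X^\pm_{j,s+1}]
=\pm\tfrac{\hbar}{2}\,b_{ij}\{X^\pm_{i,r},X^\pm_{j,s}\},\label{eq:Y4}
\end{gather}
and, for $i\neq j$ and $m=1-2b_{ij}/b_{ii}$, the Serre relations
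\[
\sum_{\pi\in\mathfrak S_m}
\ad(X^\pm_{i,r_{\pi(1)}})\cdots\ad(X^\pm_{i,r_{\pi(m)}})\,X^\pm_{j,s}=0.
\]
Elements of $U\g$ are regarded as elements of $Y$ through the homomorphism
$t_i\mapsto T_{i,0}$, $x_{\pm\alpha_i}\mapsto X^\pm_{i,0}$.

By \eqref{eq:Y2}, the right--hand side of \eqref{eq:Y3} for $r=0$ is
$\frac{\hbar}{2}[t_i^2,X^\pm_{j,s}]$. Together with \eqref{eq:Y1}, this gives
\begin{equation}\label{eq:D}
[D(u),D(v)]=0,\qquad
[D(u),X^\pm_{j,s}]=\pm\alpha_j(u)\,X^\pm_{j,s+1}.
\end{equation}
The connection \eqref{eq:casimir} is the case $c_\beta=\hbar\kappa_\beta$,
$\tau=-2D$ of \eqref{eq:A}. Throughout this section, $A$ denotes the
corresponding one--form.

\subsection{The action of $W$}\label{ss:W}

We recall why $W$ acts on $Y^\h$. By \eqref{eq:Y1} and \eqref{eq:D}, the
algebra $Y$ is generated by $\g$ and $D(\h)$. By \eqref{eq:Y4},
$[X^\pm_{i,1},x_{\pm\alpha_i}]$ is a multiple of $\hbar x_{\pm\alpha_i}^2$, so
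that $\ad(x_{\pm\alpha_i})^3D(u)=0$. The derivations $\ad(x_{\pm\alpha_i})$
are therefore locally nilpotent on $Y$, and $\ad(\h)$ is diagonalisable.
Hence $Y$ is a sum of finite--dimensional $\g$--modules, $G$ acts on it by
algebra automorphisms, and $W=N(H)/H$ acts on $Y^\h$. Clearly
$w(\kappa_\beta)=\kappa_{w\beta}$ and $\kappa_{-\beta}=\kappa_\beta$.

The $W$--equivariance of $\nabla$ is the identity
\begin{equation}\label{eq:equiv}
w\bigl(A_h(u)\bigr)=A_{wh}(wu),\qquad w\in W,\ h\in\Hreg,\ u\in\h.
\end{equation}

\subsection{A rank one identity}\label{ss:rank one}

Set $J_i(u)=D(u)+\frac{\hbar}{4}\alpha_i(u)\kappa_{\alpha_i}$.

\begin{lemma}
For any $u\in\h$, we have $s_i(J_i(u))=J_i(s_iu)$.
\end{lemma}

\begin{proof}
Write $e=x_{\alpha_i}$, $f=x_{-\alpha_i}$, $t=t_i$, $\kappa=ef+fe$ and
$b=b_{ii}$, so that $[e,f]=t$, $[t,e]=be$ and $[t,f]=-bf$. Let
$C(y)=[[y,e],f]$. By \eqref{eq:D} and \eqref{eq:Y1},
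\begin{align*}
C(D(u))&=\alpha_i(u)\,T_{i,1}
=\alpha_i(u)\bigl(D(t)+\tfrac{\hbar}{2}t^2\bigr),\\
C(\kappa)&=-[te+et,f]=b\kappa-2t^2.
\end{align*}
The terms in $t^2$ cancel in $C(J_i(u))$, and we are left with
\[
C(J_i(u))=\alpha_i(u)\,J_i(t).
\]
On the zero weight line of a simple $\langle e,t,f\rangle$--module of
dimension $2m+1$, the operator $C=\ad(f)\ad(e)$ acts by $b\,m(m+1)/2$ and
$s_i$ acts by $(-1)^m$. Hence, on $Y^\h$, the reflection $s_i$ is $+1$ on the
kernel of $C$ and $-1$ on its $b$--eigenspace. It follows that $s_i$ fixes
$J_i(u)$ for $u\in\Ker\alpha_i$, and negates $J_i(t)$. This proves the lemma
since $\h=\Ker\alpha_i\oplus\IC t$.
\end{proof}

\subsection{Proof of equivariance}\label{ss:equivariance}

It suffices to prove \eqref{eq:equiv} for $w=s_i$. Since
$\frac{1}{x-1}+\frac12=\frac12\frac{x+1}{x-1}$, we have
\[
A(u)=\frac{\hbar}{2}\,\alpha_i(u)\,
\frac{e^{\alpha_i}+1}{e^{\alpha_i}-1}\,\kappa_{\alpha_i}
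+\hbar\sum_{\beta\in\Phi_+\setminus\{\alpha_i\}}
\frac{\beta(u)}{e^\beta-1}\,\kappa_\beta
-2J_i(u).
\]
Each of the three terms is $s_i$--equivariant. The first is unchanged when
$\alpha_i$ is replaced by $-\alpha_i$, the second is a sum over a set which
$s_i$ preserves, and the third is covered by Lemma \ref{ss:rank one}. \qed

\subsection{Root strings}\label{ss:strings}

By an \emph{$\alpha$--string} we mean a set $S=\Phi\cap(\beta+\IZ\alpha)$,
where $\beta\neq\pm\alpha$ is a root.

\begin{lemma}
If $S$ is an $\alpha$--string, then $\kappa_S=\sum_{\beta\in S}\kappa_\beta$
commutes with $x_\alpha$ and $x_{-\alpha}$.
\end{lemma}

\begin{proof}
The subspaces $\bigoplus_{\beta\in S}\g_\beta$ and
$\bigoplus_{\beta\in S}\g_{-\beta}$ are stable under $\ad(x_{\pm\alpha})$. The
invariant form puts them in duality, with dual bases $\{x_\beta\}$ and
$\{x_{-\beta}\}$. The tensor $\sum_{\beta\in S}x_\beta\otimes x_{-\beta}$ and
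its flip are therefore killed by $\ad(x_{\pm\alpha})$. Their sum maps to
$\kappa_S$ under multiplication.
\end{proof}

\subsection{Proof of flatness}\label{ss:flatness}

We apply Proposition \ref{ss:criterion}. Condition (1) holds by \eqref{eq:D}.

For (2), suppose first that $\alpha$ is simple, so that
$\Phi_+\setminus\{\alpha\}$ is a disjoint union of $\alpha$--strings. Let
$v\in\Ker\alpha$ and $h\in H_\alpha^\circ$. Both $\beta(v)$ and $e^\beta(h)$
are constant as $\beta$ runs through an $\alpha$--string. Hence
\[
A_h(v)=\hbar\sum_S\frac{\beta_S(v)}{e^{\beta_S}(h)-1}\,\kappa_S-2D(v),
\]
where $S$ runs over the $\alpha$--strings in $\Phi_+$ and $\beta_S$ is any
element of $S$. Each $\kappa_S$ commutes with $x_{\pm\alpha}$ by Lemma
\ref{ss:strings}, and so does $D(v)$ by \eqref{eq:D}. Thus
$[\kappa_\alpha,A_h(v)]=0$.

Any positive root is of the form $w\alpha$ with $\alpha$ simple. For
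$v\in\Ker\alpha$, the identity $w(A_h(v))=A_{wh}(wv)$ extends by continuity
to $h\in H_\alpha^\circ$. Applying $w$ to $[\kappa_\alpha,A_h(v)]=0$ therefore
gives (2) for $w\alpha$. This completes the proof of Theorem \ref{ss:main}.
\qed

\section{Complements}\label{se:complements}

\subsection{Other forms of the connection}\label{ss:forms}

Put $J(u)=D(u)+\frac{\hbar}{4}\sum_{\beta\in\Phi_+}\beta(u)\kappa_\beta$.
Then
\[
A(u)=\frac{\hbar}{2}\sum_{\beta\in\Phi_+}
\beta(u)\,\frac{e^\beta+1}{e^\beta-1}\,\kappa_\beta-2J(u),
\]
which is the second expression for $\nabla$ in \cite[\S3.7]{TL2}. Drinfeld's
isomorphism identifies $J(u)$ with the generator of the same name in the
$J$--presentation. If one grants this, as is done in \cite{TL2}, equivariance
is visible from the formula, and the whole proof reduces to
\S\ref{ss:criterion}, \S\ref{ss:strings} and \S\ref{ss:flatness}.

Since $dA$ and $A\wedge A$ vanish separately, $d-\lambda A$ is flat and
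equivariant for every $\lambda\in\IC$. Moreover, $\h$ is central in $Y^\h$,
so adding to $A$ a closed one--form with values in $U\h[\hbar]$ preserves
flatness. If that form is equivariant, so is the new connection. This applies
to
\[
u\longmapsto au+\frac{\epsilon\hbar}{2}\sum_{\beta\in\Phi_+}
\beta(u)\,\frac{e^\beta+1}{e^\beta-1}\,
\frac{[x_\beta,x_{-\beta}]^2}{(\beta,\beta)},\qquad a,\epsilon\in\IC,
\]
and gives the family of connections mentioned in \cite[\S3.6]{TL2}.

\begin{remark}
In the introduction of the arXiv version of \cite{TL2}, the factor $2$ of
\eqref{eq:casimir} multiplies the $T_{j,1}$ but not the $t_j^2$. The
connection so obtained differs from \eqref{eq:casimir} by a closed form with
values in $U\h[\hbar]$, and is therefore flat too. For $\g=\mathfrak{sl}_2$,
however, the difference is a non--zero multiple of $\hbar\,t_1^2\,d\alpha_1$,
which changes sign under $s_1$. Equivariance thus requires the normalisation
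\eqref{eq:casimir}, which is the one used in the body of \cite{TL2}.
\end{remark}

\subsection{The quadratic relations}\label{ss:quadratic}

Return to the setting of \S\ref{ss:general}. Set $c_{-\beta}=c_\beta$ and,
for $w\in W$,
\[
\tau_w(u)=\tau(u)-\sum_{\beta\in\Phi_+\cap(-w\Phi_+)}\beta(u)\,c_\beta.
\]
The following is the sufficiency statement of \cite[Thm.~2.5(1)]{TL2}, which
is the part proved there case by case.

\begin{corollary}
The connection $d-A$ is flat provided that
\begin{enumerate}
\item[(a)] $[\tau(u),\tau(v)]=0$ for all $u,v\in\h$,
\item[(b)] for any non--proportional roots $\alpha,\beta$, the element
$c_\alpha$ commutes with the sum of the $c_\delta$ over
$\delta\in\Phi_+\cap(\IZ\alpha+\IZ\beta)$,
\item[(c)] $[c_\alpha,\tau_w(v)]=0$ whenever $\alpha\in\Phi_+$, the root
$w^{-1}\alpha$ is simple, and $v\in\Ker\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $\alpha\in\Phi_+$. For $\mu\in\h^*$, let $c(\mu)$ be the sum of the
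$c_\delta$ over $\delta\in\Phi\cap(\mu+\IZ\alpha)$. For a root
$\beta\neq\pm\alpha$, relation (b) reads
$\sum_{m\geq1}[c_\alpha,c(m\beta)]=0$. If $m\geq2$, then $c(m\beta)$ is
either zero or the sum over an $\alpha$--string which is further from the
line $\IR\alpha$ than $\beta$ is. Descending induction on this distance gives
$[c_\alpha,c(\beta)]=0$ for all roots $\beta\neq\pm\alpha$.

Choose $w$ such that $w^{-1}\alpha$ is simple. The identity
$\frac{1}{x-1}+\frac{1}{x^{-1}-1}=-1$ gives
\[
A(u)=\sum_{\beta\in w\Phi_+}\frac{\beta(u)}{e^\beta-1}\,c_\beta+\tau_w(u),
\]
and $w\Phi_+\setminus\{\alpha\}$ is a union of $\alpha$--strings. For
$v\in\Ker\alpha$ and $h\in H_\alpha^\circ$, the element $A_h(v)$ is therefore
a linear combination of $\tau_w(v)$ and the $c(\beta)$, $\beta\neq\pm\alpha$.
It commutes with $c_\alpha$, so Proposition \ref{ss:criterion} applies.
\end{proof}

\end{document}
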